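\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{thmIntro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\wc}{\mathrm{wc}}
\DeclareMathOperator{\diam}{diam}

\title{Coarse fixed point properties via asymptotic centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tessera and Winkel proved that, for a locally compact group acting isometrically on uniformly convex metric spaces, the fixed point property for continuous actions is equivalent to the one for actions in which compact sets have bounded orbits. We give a short proof of their theorem, in its full generality. The point is that the asymptotic centre of $gx$, as $g$ tends to the identity, has a continuous orbit map. This also yields the optimal constant in their quantitative statement. Asymptotic centres can likewise replace their shopping centres, and this extends their theorem on well-controlled actions from Hilbert spaces to uniformly convex metric spaces.
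\end{abstract}

\section{Introduction}
This note concerns isometric actions of topological groups that are not assumed to be continuous. Such actions appear as ultralimits of continuous ones, and one wants to find a non-empty invariant convex subset on which continuity is restored. Tessera and Winkel \cite{TW} showed that this can be done in any \emph{uniformly convex} metric space (Definition \ref{def:uc}), provided that some neighbourhood of the identity has bounded orbits. Complete CAT(0) spaces and uniformly convex Banach spaces are the basic examples. Our purpose is to simplify their proof.

The introduction has three parts.
\begin{itemize}
\item In \S\ref{intro:born} we fix the terminology.
\item In \S\ref{intro:lc} we state the main theorem and compare our proof with earlier work.
\item In \S\ref{intro:bg} we give a second application of the method, to groups with bounded geometry. The main theorem does not depend on it.
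\end{itemize}

\subsection{Bornologies and fixed point properties}\label{intro:born}
The terminology is that of \cite{TW}. A \emph{bornology} on a group $G$ is a family of subsets, called \emph{bounded}, which contains the singletons and is stable under subsets, finite unions, products and inverses. The relatively compact subsets of a topological group form a bornology, denoted by $\mathcal K$. An isometric action on a metric space $X$ is \emph{controlled} if $Ax$ is bounded whenever $x\in X$ and $A\subseteq G$ is bounded. An isometric linear representation has \emph{almost invariant vectors} if, for every bounded $A$ and every $\eps>0$, some unit vector is moved at most $\eps$ by each element of $A$.

\begin{definition}
Let $\mathcal X$ be a class of non-empty metric spaces and $\mathcal E$ a class of Banach spaces. \emph{Coarse property F$\mathcal X$} means that all controlled isometric actions of $G$ on members of $\mathcal X$ have fixed points. \emph{Coarse property (T$\mathcal E$)} means that an isometric linear representation of $G$ on a member of $\mathcal E$ has a non-zero invariant vector as soon as it has almost invariant vectors. When $G$ is also a topological group, the \emph{topological} properties F$\mathcal X$ and (T$\mathcal E$) make the same demands of continuous isometric actions and of continuous representations.
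\end{definition}

We call a class \emph{hereditary} in either of two cases: it consists of uniformly convex metric spaces and contains their non-empty closed convex subsets, or it consists of uniformly convex Banach spaces and contains their closed linear subspaces. When discussing fixed points we take Banach spaces to be real, so that isometric actions are affine by the Mazur--Ulam theorem.

\subsection{Locally compact groups}\label{intro:lc}
The main theorem rests on the following statement, which is \cite[Proposition 1.6]{TW} with the bound $2c$ improved to $c$. We write $|xy|$ or $|x,y|$ for the distance between $x$ and $y$.

\begin{proposition}[See \S\ref{sec:proofprop}]\label{prop:cont}
Let a topological group $G$ act isometrically on a uniformly convex metric space $X$. Suppose that $x\in X$ satisfies $|x,gx|\leq c$ for all $g$ in some neighbourhood of the identity. Then some $y\in X$ with $|xy|\leq c$ is such that $G$ acts continuously on the closed convex hull of $Gy$.
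\end{proposition}

\begin{thmIntro}[Tessera--Winkel; see \S\ref{sec:proofthm}]\label{thm:main}
Let $G$ be a locally compact group with the bornology $\mathcal K$. More generally, let $G$ be a topological group with a bornology for which some identity neighbourhood is bounded and all continuous isometric actions are controlled.
\begin{enumerate}
\item For every hereditary class $\mathcal X$, the topological and coarse properties F$\mathcal X$ are equivalent for $G$.
\item For every hereditary class $\mathcal E$ of Banach spaces, the topological and coarse properties (T$\mathcal E$) are equivalent for $G$.
\end{enumerate}
\end{thmIntro}

This is \cite[Theorem 1]{TW} in the general form in which it is proved there, namely \cite[Corollary 3.13]{TW}. The introduction of \cite{TW} words it for a single space, but that wording has to be understood as including the closed convex subsets of the space: see the example in \S\ref{sec:remarks}.

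The proof in \cite{TW} constructs, by a dyadic procedure, a chain of identity neighbourhoods $(V_t)_{0<t\leq1}$ such that for $t<t'$ all small translates of $V_t$ lie in $V_{t'}$ (Lemma 3.7 there). It selects a parameter $t$ at which the circumradius of $V_tx$ is continuous, and then applies an estimate, obtained by iterating midpoints, for the distance between the circumcentres of two nested sets (Lemma 2.3(ii) there). A second proof in \cite{TW}, limited to locally compact groups and Banach spaces, uses Haar measure and a centre for finitely additive measures, and it depends on the same estimate. We know of no other proof for non-linear spaces.

We use neither the chain, nor the choice of parameter, nor the estimate, nor any measure. We minimise the single function
\[
f(z)=\limsup_{g\to1}|x,gz|.
\]
Being an upper limit, $h\mapsto f(hy)$ is automatically upper semicontinuous. Hence, if $y$ minimises $f$, then $hy$ almost minimises $f$ for $h$ near the identity, and uniform convexity forces $hy$ to be near $y$. The only geometric input is the usual argument for the existence of circumcentres.

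The point $y$ is an \emph{asymptotic centre}. This notion is due to Edelstein \cite{Ede} and is a standard tool in the fixed point theory of non-expansive maps; see \cite{Lim} for nets and \cite{Sta} for metric spaces. For linear representations, the idea of extracting the continuous part from the limiting behaviour at the identity goes back to de Leeuw and Glicksberg \cite{dLG}, and continuity criteria in terms of displacement near the identity were given by Shtern \cite{Sht}. The routine passage from one continuous orbit to Theorem \ref{thm:main} follows \cite{TW}, and we include it in full.

\subsection{Groups with bounded geometry}\label{intro:bg}
A group with a bornology has \emph{bounded geometry} if it has a bounded subset $C$ such that each bounded set lies in finitely many left translates of $C$. An isometric action is \emph{well controlled} if $Ax$ is relatively compact for every point $x$ and every bounded $A$. Restricting the two coarse properties to well-controlled actions and representations defines the coarse properties F$\mathcal X^-$ and (T$\mathcal E^-$).

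\begin{thmIntro}[See \S\ref{sec:bg}]\label{thm:bg}
Let $G$ have bounded geometry, and let $\mathcal X$ and $\mathcal E$ be as in Theorem \ref{thm:main}. Then the coarse properties F$\mathcal X$ and F$\mathcal X^-$ are equivalent for $G$, and so are the coarse properties (T$\mathcal E$) and (T$\mathcal E^-$).
\end{thmIntro}

For Hilbert spaces this is \cite[Theorem 6]{TW}. It is proved there by means of ``shopping centres'', whose definition involves orthogonal projections. Questions 7.3 and 7.4 of \cite{TW} ask for a substitute in uniformly convex Banach spaces, and for the corresponding extensions of that theorem and of a theorem on central extensions. Lemma \ref{lem:compact} supplies a substitute and Theorem \ref{thm:bg} gives the first extension. We do not treat central extensions.

\section{Asymptotic centres in uniformly convex metric spaces}

The following definition is the one used in \cite{TW}, where it is taken from \cite[Definition 7.1]{Nic}. The midpoint of $u$ and $v$ is denoted by $m_{uv}$.

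\begin{definition}\label{def:uc}
A metric space $X$ is \emph{uniformly convex} if it is complete and uniquely geodesic, and each $\eps>0$ admits $\delta_\eps\in(0,1)$ such that, for all $a,u,v\in X$,
\[
|uv|\geq\eps\max(|au|,|av|)\quad\Longrightarrow\quad |a,m_{uv}|\leq(1-\delta_\eps)\max(|au|,|av|).
\]
\end{definition}

From now on $X$ is such a space.

\subsection{Centres of radius functions}
Let $(a_i)_{i\in I}$ be a family of points of $X$ and $\mathcal F$ a filter on $I$. When
\[
f(z)=\limsup_{\mathcal F}|a_iz|=\inf_{V\in\mathcal F}\ \sup_{i\in V}|a_iz|
\]
is finite on $X$, we call $f$ a \emph{radius function}. It is $1$-Lipschitz and satisfies $|uv|\leq f(u)+f(v)$. The next lemma is classical, and is proved just as for circumcentres \cite[Proposition 7.2]{Nic}.

\begin{lemma}\label{lem:centre}
Given $\rho\geq0$ and $\eta>0$, there is $r>\rho$ such that $\diam\{f<r\}\leq\eta$ for every radius function $f$ with infimum $\rho$. Consequently a radius function $f$ has a unique minimiser $Z(f)$, and every minimising sequence converges to $Z(f)$.
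\end{lemma}
\begin{proof}
If $\rho=0$, take $r=\eta/2$. Otherwise put $\eps=\eta/(2\rho)$ and $r=(1+\delta_\eps)\rho$, so that $\eps r\leq\eta$. Suppose that $f(u),f(v)<r$ and $|uv|>\eta$. For all $i$ in some member of $\mathcal F$ we have $|a_iu|,|a_iv|<r$, and hence $|a_i,m_{uv}|\leq(1-\delta_\eps)r$. Thus $f(m_{uv})\leq(1-\delta_\eps^2)\rho<\rho$, which is impossible. The second assertion follows from the first, since $X$ is complete and $f$ is continuous.
\end{proof}

\begin{lemma}\label{lem:mid}
The map $(u,v)\mapsto m_{uv}$ is continuous.
\end{lemma}
\begin{proof}
The radius function $f(z)=\max(|uz|,|vz|)$ attains its minimum $\frac12|uv|$ at $m_{uv}$. If $u_n\to u$ and $v_n\to v$, then $f(m_{u_nv_n})\leq\frac12|u_nv_n|+|uu_n|+|vv_n|$, so $(m_{u_nv_n})$ is a minimising sequence.
\end{proof}

\subsection{Centres of maximal radius}
This subsection is needed only for Theorem \ref{thm:bg}. We use the pointwise closure of a family of distance functions, as in the theory of types of Krivine and Maurey \cite{KM}.

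\begin{lemma}\label{lem:compact}
Let $\Lambda$ be a non-empty subset of a closed ball $B(x,c)$ of $X$. There is a non-empty compact set $M\subseteq B(x,2c)$ such that, for all bijective isometries $g,g_1,\dots,g_k$ of $X$,
\[
g\Lambda\subseteq g_1\Lambda\cup\dots\cup g_k\Lambda\quad\Longrightarrow\quad gM\subseteq g_1M\cup\dots\cup g_kM.
\]
\end{lemma}
\begin{proof}
Let $T\subseteq\R^X$ be the pointwise closure of the set of functions $z\mapsto|az|$ with $a\in\Lambda$. It consists of radius functions, and it is compact by Tychonoff's theorem. The map $f\mapsto\inf f$ is an infimum of continuous functions on $T$, hence upper semicontinuous. It therefore attains its maximum $s$ on a non-empty compact set $T_0\subseteq T$. Put $M=Z(T_0)$. For $f\in T_0$ we have $|x,Z(f)|\leq f(x)+f(Z(f))\leq2f(x)\leq2c$.

To see that $M$ is compact, we show that $Z$ is continuous on $T_0$. Fix $f\in T_0$ and $\eta>0$, and take $r>s$ from Lemma \ref{lem:centre}. Every $f'\in T_0$ near $f$ satisfies $f'(Z(f))<r$. Then $Z(f)$ and $Z(f')$ both lie in $\{f'<r\}$, so they are at most $\eta$ apart.

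Finally, isometries act on $\R^X$ by the homeomorphisms $gf=f\circ g^{-1}$, which preserve infima. If $g\Lambda\subseteq\bigcup_jg_j\Lambda$, then taking closures gives $gT\subseteq\bigcup_jg_jT$. Keeping only the functions with infimum $s$ gives $gT_0\subseteq\bigcup_jg_jT_0$. Now apply $Z$, which commutes with isometries.
\end{proof}

\section{From controlled actions to continuous actions}

\subsection{Proof of Proposition \ref{prop:cont}}\label{sec:proofprop}
Let a topological group $G$ act isometrically on $X$, and put
\[
X_{\cont}=\{y\in X\mid gy\to y\text{ as }g\to1\}.
\]
The next lemma is the easy observation \cite[Lemma 3.6]{TW}.

\begin{lemma}\label{lem:cont}
The set $X_{\cont}$ is invariant, closed and convex, and $G$ acts continuously on it. For an affine (resp.\ linear) action on a Banach space, it is stable under affine (resp.\ linear) combinations.
\end{lemma}
\begin{proof}
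Invariance follows from $|gky,ky|=|k^{-1}gky,y|$, and closedness from $|gz,z|\leq|gy,y|+2|yz|$. Since $gm_{uv}=m_{gu,gv}$, Lemma \ref{lem:mid} shows that $X_{\cont}$ is stable under midpoints; being closed, it is convex. Joint continuity at $(k,y)$ follows from $|gz,ky|\leq|zy|+|k^{-1}gy,y|$. The last assertion holds because the vector space operations are continuous.
\end{proof}

Proposition \ref{prop:cont} thus amounts to the following statement.

\begin{proposition}\label{prop:key}
If $|x,gx|\leq c$ for all $g$ near the identity, then there is $y\in X_{\cont}$ with $|xy|\leq c$.
\end{proposition}
\begin{proof}
With $V$ ranging over the open neighbourhoods of the identity, put
\[
f(z)=\inf_V\ \sup_{g\in V}|x,gz|.
\]
As $|x,gz|=|g^{-1}x,z|$ and $f(x)\leq c$, this is a radius function. Let $y=Z(f)$. Every $V$ contains the identity, so
\[
|xy|\leq f(y)\leq f(x)\leq c.
\]
Let $\eta>0$. By Lemma \ref{lem:centre} there is $r>f(y)$ with $\diam\{f<r\}\leq\eta$. Choose $V$ with $\sup_{g\in V}|x,gy|<r$. For each $h\in V$, the set $Vh^{-1}$ is again an open neighbourhood of the identity, whence
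\[
f(hy)\leq\sup_{g\in Vh^{-1}}|x,ghy|=\sup_{g\in V}|x,gy|<r.
\]
Therefore $|hy,y|\leq\eta$ for all $h\in V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofthm}
Continuous actions being controlled, each coarse property implies its topological counterpart. For the converses, fix a bounded neighbourhood $U$ of the identity.

(i) Consider a controlled action on $X\in\mathcal X$. For any $x$ the set $Ux$ is bounded, so $X_{\cont}$ is non-empty by Proposition \ref{prop:key}. By Lemma \ref{lem:cont}, it is isometric to a member of $\mathcal X$ and carries a continuous action of $G$. Topological property F$\mathcal X$ gives a fixed point.

(ii) Consider a representation on $E\in\mathcal E$ with almost invariant vectors. By Lemma \ref{lem:cont}, it restricts to a continuous representation on $E_{\cont}\in\mathcal E$. Given a bounded set $A$ and $0<\eps<1$, take a unit vector $x$ moved at most $\eps$ by $A\cup U$. Proposition \ref{prop:key} gives $y\in E_{\cont}$ with $\|x-y\|\leq\eps$, and the unit vector $y/\|y\|$ is moved at most $3\eps/(1-\eps)$ by $A$. So $E_{\cont}$ has almost invariant vectors, and topological property (T$\mathcal E$) gives a non-zero invariant vector. \qed

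\section{From controlled actions to well-controlled actions}\label{sec:bg}
Let $G$ have bounded geometry, let $C$ be as in \S\ref{intro:bg}, and let $G$ act isometrically on $X$. Denote by $X_{\wc}$ the set of points $y$ such that $Ay$ is relatively compact (equivalently, totally bounded) for every bounded $A\subseteq G$.

\begin{proposition}\label{prop:wc}
The set $X_{\wc}$ is invariant, closed and convex. For an affine (resp.\ linear) action on a Banach space, it is stable under affine (resp.\ linear) combinations. If $|x,gx|\leq c$ for all $g\in C$, then there is $y\in X_{\wc}$ with $|xy|\leq2c$.
\end{proposition}
\begin{proof}
The set is invariant because $Ag$ is bounded whenever $A$ is. It is closed because $Az$ lies within distance $|yz|$ of $Ay$. Continuous maps preserve compactness, so it is stable under midpoints by Lemma \ref{lem:mid}, hence convex. The same reason gives stability under affine or linear combinations.

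Now apply Lemma \ref{lem:compact} to $\Lambda=Cx$ and pick $y\in M$. Given a bounded set $A$, cover $AC$ by translates $g_1C,\dots,g_kC$. Then $g\Lambda\subseteq\bigcup_jg_j\Lambda$ for all $g\in A$, so $Ay$ lies in the compact set $\bigcup_jg_jM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bg}]
Well-controlled actions are controlled, which gives one direction of each equivalence. For the other, repeat \S\ref{sec:proofthm} with $C$, $X_{\wc}$ and Proposition \ref{prop:wc} in place of $U$, $X_{\cont}$ and the results of \S\ref{sec:proofprop}. In part (ii), take $\eps<1/2$; the bound $3\eps/(1-\eps)$ becomes $5\eps/(1-2\eps)$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\noindent{\bf The constant is optimal.}
Let $\R$ act by translations on $\ell^p(\R)$, defined with the counting measure, where $1<p<\infty$. The vector $x=\mathbf 1_{\{0\}}$ is moved at most $c=2^{1/p}$ by every element. A vector with continuous orbit map is a continuous function on $\R$ with countable support, so it is zero. The point $y$ of Proposition \ref{prop:cont} is therefore at distance $1=2^{-1/p}c$ from $x$. Letting $p\to\infty$ shows that the bound $c$ cannot be replaced by $\lambda c$ for a universal $\lambda<1$.

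\medskip
\noindent{\bf Subspaces cannot be left out.}
Theorem \ref{thm:main}(i) can fail for a class consisting of one uniformly convex space. Let $X$ be the complete $\R$-tree obtained by attaching a segment of length $1$, by one end, to every point of the real line. The free ends are the only points that do not disconnect $X$, so isometries permute them. They form a discrete set, so every continuous isometric action of the connected group $\R$ fixes each of them. On the other hand, the translations of the line extend to an isometric action of $\R$ on $X$ with no fixed point. This action is controlled, since $t\in\R$ moves each point at most $|t|+2$.

\end{document}
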